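\documentclass[amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Closed kinetic theory and stability of the dynamically generated quark magnetic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dynamically generated magnetic moment of quarks out of equilibrium. For the Nambu--Jona-Lasinio
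model with a tensor interaction in mean-field approximation, we show that the equal-time Wigner equations reduce to
a closed system at every order in $\hbar$. We give the first order explicitly, for arbitrary electromagnetic fields
and quark distributions. Below a threshold coupling, a conserved functional bounds the nonlinear evolution of the
moment for all times in arbitrary static fields. Above the threshold a uniform medium is unstable, and a
sufficiently oblate momentum distribution is unstable at any coupling. Solutions in closed form show that a decaying
magnetic field leaves a remanent moment, and that shear stress generates a moment without any electromagnetic field.
\end{abstract}

\maketitle

Interactions change the magnetic moment of a Dirac particle. For the electron the change is a small radiative
correction~\cite{schwinger}. For a massless fermion, chiral symmetry forbids an anomalous moment just as it forbids a
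mass, and the two appear together when the symmetry is broken dynamically. This happens in magnetized massless
quantum electrodynamics~\cite{ferrer1} and for dressed quarks~\cite{chang}.

In the Nambu--Jona-Lasinio (NJL) model the quark moment is a tensor condensate, and its equilibrium properties are
well studied. It accompanies the chiral condensate in a magnetic field~\cite{ferrer2}. At high density it also forms
spontaneously~\cite{tsue,maruyama}, in a way that is sensitive to the regularization~\cite{maruyama,miller}.

The magnetic field in a heavy-ion collision is short-lived~\cite{skokov} and acts on matter far from equilibrium.
Mao and Rischke~\cite{mao} therefore studied the condensate with the equal-time Wigner function~\cite{bgr,zhuang}.
They concluded that the moment vanishes at the classical level, that it requires an electromagnetic field, and that
all 16 components of the Wigner function become independent at higher orders in $\hbar$. Their formula for the moment
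is one component of the spin transport equation. It depends on momentum and contains the unknown time derivative of
the spin density, so it does not determine the condensate. Spin kinetic theory for massive fermions has since been
developed in external fields~\cite{weickgenannt,gao,hattori} and with self-consistent scalar and pseudoscalar
condensates~\cite{wang}. The closest work to ours is that of Fang, Pu, and Yang~\cite{fang}, who expressed the
Wigner function at order $\hbar$ in terms of general self-energies, including a tensor one. To our knowledge, the
tensor field has not been determined self-consistently from the kinetic equations. In this Letter we close these
equations, find when the moment remains a quantum correction in the course of the evolution, and solve two
time-dependent problems. We first recall the equilibrium result, which will serve as a check.

We use the two-flavor Lagrangian of Ref.~\cite{mao},
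\begin{equation}
{\cal L}=\bar\psi\left(i\hbar\gamma^\mu D_\mu-m_0\right)\psi
+G_s\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\right]
+\frac{G_t}{4}\left[(\bar\psi\sigma_{\mu\nu}\vec\tau\psi)^2+(\bar\psi i\gamma_5\sigma_{\mu\nu}\psi)^2\right],
\end{equation}
with $G_t>0$ and external fields $\bE(x)$ and $\bB(x)$. As in that work, we keep the scalar mean field and the tensor
mean field in the $\tau_3$ channel, and we neglect collisions. We retain all six Lorentz components of the tensor,
because they mix in an inhomogeneous medium. In terms of the kinetic momentum $\bp$, the Hamiltonian of a quark with
charge $Q$ and $\tau_3=\tau$ is
\begin{equation}
\label{ham}
H=H_0+\hbar H_1\;,\qquad H_0=\bal\cdot\bp+\beta m\;,\qquad
H_1=\tau\left(\beta\bSi\cdot\bF+i\beta\bal\cdot\bK\right),
\end{equation}
where
\begin{equation}
\label{mf}
m=m_0-2G_s\langle\psi^\dagger\beta\psi\rangle\;,\qquad
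\hbar\bF=-G_t\langle\psi^\dagger\beta\bSi\tau_3\psi\rangle\;,\qquad
\hbar\bK=G_t\langle\psi^\dagger i\beta\bal\tau_3\psi\rangle\;.
\end{equation}
Thus $\hbar\bF$ is the dynamical magnetic moment and $\hbar\bK$ is its electric partner. The factor $\hbar$ counts
gradients and field strengths, and is not displayed in the momentum measure. Writing it in front of $H_1$ amounts to
assuming that the moment is a quantum correction. We will test whether the dynamics respects this assumption.

We take $m>0$ and use the notation
\begin{equation}
\eps=\sqrt{m^2+\bp^2}\;,\qquad \bv=\frac{\bp}{\eps}\;,\qquad \kappa=\frac{1}{\eps(\eps+m)}\;,\qquad
\mL=1-\kappa\,\bp\bp^T\;,\qquad \int_p X=N_c\sum_a\int\frac{d^3\bp}{(2\pi)^3}X_a\;.
\end{equation}
Note that $\mL^2=1-\bv\bv^T$. The sum runs over $a=u,d,\bar u,\bar d$, and we usually drop the index. Charge
conjugation reverses both $Q$ and $\tau$, so that $\tau Q=|Q|$ for all four species. The occupation number per spin
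state is $f$. All functions are taken to be smooth, and the distributions decay rapidly in $\bp$.

In equilibrium, with constant $\bB$ and $\bF$ along $\be_3$, the quark energies are
$[p_3^2+(\sqrt{m^2+2n\hbar|Q|B}\pm\hbar F)^2]^{1/2}$, with only the upper sign for $n=0$~\cite{ferrer2,mao}. We expand
the thermodynamic potential to second order. The $FB$ term comes from the unpaired level $n=0$. The medium part of
the $F^2$ term is $\hbar^2F^2\int_p[f'(1-v_3^2)+fv_3^2/\eps]$, where $f'=\partial f/\partial\eps$. For any isotropic
$f$, an integration by parts gives
\begin{equation}
\label{parts}
\int_p v^2f'=-\int_p f\,\nabla_p\cdot\bv=-\int_p\frac{3-v^2}{\eps}f\;.
\end{equation}
The $F$-dependent part of the potential is then $\hbar^2[(g-\chi)F^2/2-j_sFB]$, and the gap equation gives
\begin{equation}
\label{static}
\bF=\frac{j_s}{g-\chi}\,\bB\;,
\end{equation}
with $g=1/G_t-b$ and
\begin{equation}
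\label{chi}
\chi=-2\int_p\left(f'+\frac f\eps\right)=\frac{N_c}{\pi^2}\sum_a\int_0^\infty dp\,\eps f_a\;,\qquad
j_s=j_0-\frac{N_cm}{2\pi^2}\sum_a|Q_a|\int_0^\infty dp\,\frac{f_a}{\eps}\;.
\end{equation}
The Dirac sea enters through
\begin{equation}
\label{sea}
b=\frac{4N_c}{3}\int_{\rm reg}\frac{d^3\bp}{(2\pi)^3}\frac{v^2}{\eps}\;,\qquad
j_0=N_ce\int_{\rm reg}\frac{d^3\bp}{(2\pi)^3}\frac{m}{\eps^3}\;,
\end{equation}
which we regularize by the Pauli--Villars method. The values of these two functions of $m$ depend on the scheme. We
need only the condition $g>0$, which says that the vacuum is stable in the tensor channel. At zero temperature and
with the sea omitted, $\chi=g$ is the onset of spontaneous polarization found in Ref.~\cite{maruyama}, Eq.~(31).

Out of equilibrium, let $\rho(\bx,\bp,t)$ be the gauge-invariant Wigner transform of the one-body density matrix of
one flavor, normalized by $\langle\psi^\dagger\Gamma\psi\rangle=N_c\int d^3\bp\,(2\pi)^{-3}\tr\Gamma\rho$. The 16
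equal-time transport equations are the components of
\begin{equation}
\label{wigner}
i\hbar\,d_0\rho=H\star\rho-\rho\star H\;,\qquad d_0=\partial_t+Q\bE\cdot\nabla_p+{\cal O}(\hbar^2)\;.
\end{equation}
Here $\star$ is the image of the operator product, $d_0$ obeys the Leibniz rule with respect to it, and
\begin{equation}
X\star Y=XY+\frac{i\hbar}{2}\{X,Y\}+{\cal O}(\hbar^2)\;,\qquad
\{X,Y\}=\nabla X\cdot\nabla_pY-\nabla_pX\cdot\nabla Y+Q\bB\cdot(\nabla_pX\times\nabla_pY)\;.
\end{equation}
The $\hbar^2$ term of the product is symmetric in $X$ and $Y$ if one of them is a scalar. We will use
$\{\bp,X\}=-\bd X$, where $\bd=\nabla+Q\bB\times\nabla_p$.

We separate quarks from antiquarks by the phase-space Foldy--Wouthuysen method, which is established for prescribed
fields~\cite{littlejohn,panati} and has been applied to spin-polarized plasmas~\cite{ekman}. We look for a
$4\times2$ matrix $U=U_0+\hbar U_1+\dots$ and a $2\times2$ matrix $h=\eps+\hbar h_1+\dots$ such that
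\begin{equation}
\label{U}
U^\dagger\star U=1\;,\qquad H\star U-U\star h=i\hbar\,d_0U\;,\qquad
U_0=\sqrt{\frac\kappa2}\begin{pmatrix}\eps+m\\ \bsi\cdot\bp\end{pmatrix},
\end{equation}
in the Dirac representation. At order $\hbar^N$ the second equation reads $(H_0-\eps)U_N-U_0h_N=R_N$, where $R_N$
is known from lower orders. Its negative-energy projection fixes that of $U_N$, since $\eps>0$, and its
positive-energy projection fixes $h_N$. The first equation fixes $U_0^\dagger U_N$, which we choose Hermitian. It also
makes $h=U^\dagger\star(H\star U-i\hbar d_0U)$ Hermitian. The matrix $U\star n\star U^\dagger$ then solves
Eq.~(\ref{wigner}) if and only if
\begin{equation}
\label{neq}
i\hbar\,d_0n=h\star n-n\star h\;.
\end{equation}
The same construction applies to the negative-energy band. A block $X$ of $\rho$ connecting the two bands obeys
$[2\eps+{\cal O}(\hbar)]X=0$ and vanishes order by order. Every power-series solution is therefore the sum of the
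filled sea, a quark term, and an antiquark term. The last follows from the quark term by charge conjugation.

We consider matter that is unpolarized at the classical level, $n=f+\hbar\,\bsi\cdot\bs+\dots$, and work out the first
order. Direct multiplication gives
\begin{gather}
U_0^\dagger\beta\bSi U_0=\mL\bsi\;,\qquad U_0^\dagger i\beta\bal U_0=\bsi\times\bv\;,\qquad
U_0^\dagger\gamma_5U_0=\bsi\cdot\bv\;,\qquad U_0^\dagger dU_0=\frac{i\kappa}{2}\bsi\cdot(\bp\times d\bp)\;,\nonumber\\
{\rm Im}\tr\big(U_0^\dagger\beta\bSi\,dU_0\big)=\kappa\,\bp\times d\bp\;,\qquad
{\rm Im}\tr\big(U_0^\dagger i\beta\bal\,dU_0\big)=\frac{\mL\,d\bp}{\eps}-\frac{\bp\,dm}{\eps^2}\;,
\label{ids}
\end{gather}
where $d$ is the differential with respect to $\bp$ and $m$.

We also need the projector $\Pi=U\star U^\dagger=(1+\hat H)/2+\hbar\Pi_1+\dots$, where $\hat H=H_0/\eps$. The condition
$\Pi\star\Pi=\Pi$ fixes the part of $\Pi_1$ that commutes with $\hat H$. The remaining part follows because $\Pi$
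solves Eq.~(\ref{wigner}). In that equation $\{H_0,\hat H\}-\{\hat H,H_0\}=2\eps\{\eps,1/\eps\}=0$, and one finds
\begin{equation}
\label{Pi}
\Pi_1=Z+\frac{1}{4\eps}\left(i\hat H\,d_0\hat H+H_1-\hat HH_1\hat H\right),\qquad Z=-\frac i8\hat H\{\hat H,\hat H\}\;.
\end{equation}
The matrix $\hat H$ is the unit vector $(\bp,m)/\eps$ contracted with the anticommuting matrices $(\bal,\beta)$. Hence
only totally antisymmetrized products survive in $Z$ and in $\hat H d_0\hat H$. With
$\{p_i,p_j\}=Q\varepsilon_{ijk}B_k$, $\{p_i,m\}=-\partial_im$, and $d_0\bp=Q\bE$, we obtain
\begin{equation}
\label{Z}
Z=\frac{\beta\bSi\cdot(Qm\bB-\bp\times\nabla m)+Q\gamma_5\,\bp\cdot\bB}{4\eps^3}\;,\qquad
i\hat H\,d_0\hat H=\frac{i\beta\bal\cdot(Qm\bE-\bp\,\partial_tm)-Q\,\bSi\cdot(\bp\times\bE)}{\eps^2}\;.
\end{equation}

The positive-energy projection of Eq.~(\ref{U}) at order $\hbar$ is
\begin{equation}
h_1=U_0^\dagger H_1U_0-iU_0^\dagger{\cal D}U_0+\frac i2U_0^\dagger\{H_0-\eps,U_0\}\;,
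\end{equation}
where
\begin{equation}
{\cal D}=d_0+\{\,\cdot\,,\eps\}=\partial_t+\bv\cdot\nabla+\left(Q\bE+Q\bv\times\bB-\frac m\eps\nabla m\right)\cdot\nabla_p\;.
\end{equation}
The last term in $h_1$ equals $-2\eps\,U_0^\dagger ZU_0$. To see this, use $U_0^\dagger d(H_0-\eps)=\eps\,U_0^\dagger d\hat H$,
$U_0^\dagger\,d\hat H\,\hat H=-U_0^\dagger\,d\hat H$, and $(1-\hat H)dU_0=d\hat H\,U_0$. Inserting Eqs.~(\ref{ids}) and (\ref{Z}) gives
$h_1=\bsi\cdot\bh$, with
\begin{equation}
\label{h}
\bh=-\frac{Q\bB}{2\eps}+\frac\kappa2\,\bp\times(Q\bE+\nabla m)+\tau\left(\mL\bF+\bv\times\bK\right).
\end{equation}
Since $\eps$ and $f$ are scalars, neither $h_2$ nor the $\hbar^2$ term of the star product contributes to
Eq.~(\ref{neq}) at order $\hbar^2$. The transport equations are thus
\begin{equation}
\label{transport}
{\cal D}f=0\;,\qquad {\cal D}\bs+\{f,\bh\}=2\,\bh\times\bs\;.
\end{equation}
The second has the form of the Landau--Silin equation of Fermi-liquid theory~\cite{silin}.

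It remains to express the condensates through $f$ and $\bs$. The first-order term of $U\star n\star U^\dagger$ is
\begin{equation}
\label{rho1}
\rho_1=U_0\,\bsi\cdot\bs\,U_0^\dagger+f\,\Pi_1+\frac i2\left(\{U_0,f\}U_0^\dagger-U_0\{U_0^\dagger,f\}\right).
\end{equation}
The trace of the last term with a Hermitian matrix $\Gamma$ is $-{\rm Im}\tr(U_0^\dagger\Gamma\{U_0,f\})$. It follows
from Eq.~(\ref{ids}) with $d\bp\to-\bd f$ and $dm\to\nabla m\cdot\nabla_pf$. For the $H_1$ terms in $\Pi_1$, we split
the vectors into parts parallel and perpendicular to $\bp$. The matrix $\beta\Sigma_\perp$ commutes with both
$\bal\cdot\bp$ and $\beta$, while $i\beta\alpha_\parallel$ anticommutes with both. The matrix $\beta\Sigma_\parallel$
anticommutes only with $\bal\cdot\bp$, and $i\beta\alpha_\perp$ only with $\beta$. This gives
\begin{align}
\tr\beta\bSi\rho_1&=2\mL\bs+\kappa\,\bp\times\bd f+\frac{f}{\eps^3}\left[Qm\bB-\bp\times\nabla m+2\tau\,\bp(\bp\cdot\bF)\right],\nonumber\\
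\tr i\beta\bal\rho_1&=2\,\bs\times\bv+\frac{\mL\,\bd f}{\eps}+\frac{\bp\,(\nabla m\cdot\nabla_pf)}{\eps^2}
+\frac{f}{\eps^3}\left[Qm\bE-\bp\,\partial_tm+2\tau\left(m^2\bK+\bp(\bp\cdot\bK)\right)\right],
\label{dens}
\end{align}
and $\tr\beta\rho_1=0$. These expressions are the equal-time counterpart of the tensor component in Ref.~\cite{fang}.

The filled sea is $1-\Pi$, so it contributes Eq.~(\ref{dens}) with $f=-1$ and $\bs=0$ for each flavor. After angular
averaging, the coefficients of $\bF$ and $\bK$ add up to a multiple of $\nabla_p\cdot\bv$, whose regularized integral
vanishes. The sea therefore adds $-j_0\bB-b\bF$ to the magnetic density and $-j_0\bE+b\bK$ to the electric one. Any
Lorentz-, parity-, and gauge-invariant scheme leads to this form, because $(\bB,\bE)$ and $(\bF,-\bK)$ are the only
antisymmetric tensors available at this order. Equation~(\ref{mf}) now becomes
\begin{align}
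m&=m_0+8G_sN_c\int_{\rm reg}\frac{d^3\bp}{(2\pi)^3}\frac m\eps-4G_s\int_p\frac m\eps f\;,\label{gapm}\\
\mA\bF&=j\bB-\int_p\tau\left[2\mL\bs+\kappa\,\bp\times\bd f-\frac{f}{\eps^3}\,\bp\times\nabla m\right],\label{gapF}\\
\mC\bK&=-j\bE+\int_p\tau\left[2\,\bs\times\bv+\frac{\mL\,\bd f}{\eps}+\frac{\bp\,(\nabla m\cdot\nabla_pf)}{\eps^2}
-\frac{f}{\eps^3}\,\bp\,\partial_tm\right],\label{gapK}
\end{align}
where
\begin{equation}
\label{AC}
\mA=g+2\int_p\frac{f}{\eps^3}\,\bp\bp^T\;,\qquad
\mC=g-2\int_p\frac{f}{\eps^3}\left(m^2+\bp\bp^T\right),\qquad
j=j_0-m\int_p\frac{|Q|f}{\eps^3}\;.
\end{equation}

Equations~(\ref{h}), (\ref{transport}), and (\ref{gapm})--(\ref{gapK}) form a closed system. One first solves the
classical problem for $f$ and $m$. The moments are then local, momentum-independent, affine functions of $\bs$, and
$\bs$ obeys a transport equation with a quadratic nonlinearity. The matrix $\mA$ is positive for every distribution,
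so the magnetic moment is always determined uniquely by $f$ and $\bs$. The matrix $\mC$ is positive if
$g>2\int_pf/\eps$, and also in the whole stable regime considered next. No assumption of equilibrium, isotropy, or
homogeneity has been made.

We now ask whether the moment stays small. Let $\bE=-\nabla A_0$ and $\bB$ be static but otherwise arbitrary. Let
$f_a$ be any functions of $w=\eps+Q_aA_0$ with $f_a'<0$, and let $m(\bx)$ solve Eq.~(\ref{gapm}). This is a stationary
solution of the classical problem, and it need not be thermal. The spin does not act back on it at this order. The
matrices (\ref{AC}) are multiples $A(\bx)$ and $C(\bx)$ of the unit matrix. With $\chi_P=-2\int_pf'(1-v^2/3)>0$,
Eq.~(\ref{parts}) gives
\begin{equation}
\label{rel}
A-C=-\frac23\int_pv^2f'\;,\qquad A=g-\chi+\chi_P\;,\qquad C=g-\chi-2\int_pf'\left(1-\frac23v^2\right)>g-\chi\;.
\end{equation}
Since $\{f,\bh\}=-\{f'\bh,w\}$, the spin equation can be written as
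\begin{equation}
\label{y}
\partial_t\bs+\{\by,w\}=2\,\bh\times\by\;,\qquad \by=\bs-f'\bh\;.
\end{equation}
It has the stationary solution $\by=0$. We insert $\bs=f'\bh$ and $\bd f=f'(m\nabla m/\eps-Q\bE+Q\bB\times\bv)$
into the gap equations and average over angles, which turns $\mL$ into $(2\eps+m)/3\eps$. For $\chi\ne g$ the result is
\begin{equation}
\label{stat2}
(g-\chi)\,\bF=\left(j+m\int_p\frac{|Q|f'}{\eps^2}\right)\bB=j_s\bB\;,\qquad
\left(g+2\int_p\frac f\eps\right)\bK=-j_s\bE+\nabla m\int_p\frac{\tau f'}{\eps}\;.
\end{equation}
The first equation reproduces Eq.~(\ref{static}), which was obtained independently from the Landau levels, and
extends it to inhomogeneous fields and nonthermal distributions.

Let $\delta\bs$, $\delta\bF$, and $\delta\bK$ be the deviations of any other solution from this one. They need not be
small. We assume that they are periodic in $\bx$ or decay fast enough for the following integrals to converge without
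surface terms. Then $\by=\delta\bs-f'\delta\bh$ exactly, and
\begin{equation}
\label{dev}
\delta\bh=\tau(\mL\,\delta\bF+\bv\times\delta\bK)\;,\qquad
A\,\delta\bF=-2\int_p\tau\mL\,\delta\bs\;,\qquad C\,\delta\bK=2\int_p\tau\,\delta\bs\times\bv\;.
\end{equation}
We multiply Eq.~(\ref{y}) by $\by/(-f')$ and integrate over phase space. The precession term drops out, and the
bracket becomes the total derivative $\{-\by^2/2f',w\}$. What remains is
$\int d^3\bx\int_p(-\delta\bs/f'+\delta\bh)\cdot\partial_t\delta\bs=0$. By Eq.~(\ref{dev}),
\begin{equation}
\int_p\delta\bh\cdot\partial_t\delta\bs=\frac14\,\partial_t\left(-A\,\delta\bF^2+C\,\delta\bK^2\right).
\end{equation}
The full nonlinear evolution therefore conserves
\begin{equation}
{\cal N}=\int d^3\bx\left[2\int_p\frac{\delta\bs^2}{-f'}-A\,\delta\bF^2+C\,\delta\bK^2\right].
\end{equation}
This is a functional of the energy--Casimir type~\cite{holm}. The Cauchy--Schwarz inequality, applied to the component
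of Eq.~(\ref{dev}) along $\delta\bF$, gives $A^2\delta\bF^2\le2\chi_P\int_p\delta\bs^2/(-f')$. The first two terms of the
integrand of ${\cal N}$ are thus at least $(A/\chi_P)(g-\chi)\,\delta\bF^2$. If $\chi(\bx)<g(\bx)$ everywhere,
Eq.~(\ref{rel}) gives $A>\chi_P$ and $C>g-\chi$, and we arrive at
\begin{equation}
\label{bound}
\int d^3\bx\,(g-\chi)\left[\delta\bF^2(\bx,t)+\delta\bK^2(\bx,t)\right]\le{\cal N}(0)\;.
\end{equation}
The bound is independent of $t$ and holds as long as the solution exists. Below the threshold, a moment that starts
at order $\hbar$ remains of that order in the mean-square sense.

The threshold is sharp. Consider a uniform medium with $\bE=\bB=0$ and distributions that are axially symmetric about
$\be_3$ and even in $p_3$. Then $\bs=\bF=\bK=0$ is a solution. For a perturbation
$\bF=F\be_3\,e^{k(\nu t+ix_3)}$ with $k,\nu>0$ and $\bK=0$, the linearized spin equation gives
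\begin{equation}
\bs=\frac{\tau}{v_3-i\nu}\,\frac{\partial f}{\partial p_3}\,\mL\bF\;.
\end{equation}
Equation~(\ref{gapK}) and the transverse components of Eq.~(\ref{gapF}) hold by axial symmetry. The remaining component
is
\begin{equation}
\label{D}
D(\nu)\equiv\mA_{33}+2\int_p\frac{(1-v_3^2)\,v_3}{v_3^2+\nu^2}\,\frac{\partial f}{\partial p_3}=0\;.
\end{equation}
The function $D$ is continuous, with $D(\infty)=\mA_{33}>0$. An integration by parts gives
\begin{equation}
\label{chi3}
D(0^+)=g-\chi_3\;,\qquad \chi_3=-2\int_p\left(\frac{1}{v_3}\frac{\partial f}{\partial p_3}+\frac f\eps\right).
\end{equation}
For $\chi_3>g$ there is hence a root $\nu_0>0$, and the moment grows at the rate $\nu_0k$ for every $k$. For isotropic
distributions $\chi_3=\chi$, so growth sets in exactly where the bound (\ref{bound}) ends. This is the analog of the
Pomeranchuk instability~\cite{pomeranchuk}. In the linearized theory a seed is amplified by a factor $1/\hbar$ within
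a time $\ln(1/\hbar)/(\nu_0k)$, and the counting assumed in Eq.~(\ref{ham}) is lost.

A uniform field $B\be_3$ does not remove this instability of the isotropic medium. We perturb the solution
(\ref{stat2}) with $\delta\bF$ and $\delta\bK$ along $\be_3$, and with $\by(\bp)$ covariant under rotations about
this axis. On such functions, the Lorentz force and the precession about the background $\bh$ act together as a
bounded real antisymmetric matrix $\mathsf R(\bp)$. Equation~(\ref{y}) gives
$\by=-\nu(\nu+iv_3+\mathsf R/k)^{-1}f'\delta\bh$. The determinant of the two equations for $\delta F_3$ and $\delta K_3$
is analytic in ${\rm Re}\,\nu>0$. As $k\to\infty$ it converges locally uniformly to the field-free determinant, which
has the factor $D(\nu)$ and does not vanish identically. By Hurwitz's theorem it has a zero near $\nu_0$ for all large
$k$.

Away from isotropy no coupling is small enough to exclude growth. Take
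$f_a=\varphi(p_1^2+p_2^2+\lambda^2p_3^2)$ with a fixed decreasing function $\varphi$. For $\lambda>1$ this is the oblate
shape produced by longitudinal free streaming, familiar from the study of gauge-field
instabilities~\cite{romatschke}. Rescaling $p_3$ and using $\eps\ge m$ in Eq.~(\ref{chi3}), we find
\begin{equation}
\chi_3\ge16N_c\,m\lambda\int\frac{d^3\mathbf q}{(2\pi)^3}\left[-\varphi'(q^2)\right]
-\frac{8N_c}{m\lambda}\int\frac{d^3\mathbf q}{(2\pi)^3}\,\varphi(q^2)\;.
\end{equation}
As $\lambda\to\infty$ the density falls like $1/\lambda$. On the branch of Eq.~(\ref{gapm}) connected to the vacuum, $m$
and $g$ approach their vacuum values, while $\chi_3$ diverges. For every $G_t>0$, a sufficiently oblate gas is
therefore unstable toward the formation of a magnetic moment, although it is arbitrarily dilute. The statement
concerns a stationary background and wave numbers with $\hbar k$ small compared with the width in $p_3$. Whether the
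growth can outpace an actual expansion is a separate question.

We next solve two time-dependent problems, to linear order around a uniform isotropic medium with $f'<0$ and $\chi<g$.
In the first, a uniform magnetic field equals $\bB_0$ for $t\le0$, with the medium in the state (\ref{stat2}). It then
changes by an arbitrary amount $\delta\bB(t)$, and induces $\bE=-\frac12\,\partial_t\bB\times\bx$. The Vlasov equation is
solved by $\delta f=\frac12Qf'\,\bv\cdot(\delta\bB\times\bx)$, which leaves $m$ unchanged. The change in $\bd f$ is
$\frac12Qf'\,\delta\bB\times\bv$. For $\delta\bs$ even in $\bp$, the integral in Eq.~(\ref{gapK}) vanishes, so that
$\bK=-j\bE/C$. With uniform $\delta\bs$ and $\delta\bF$, the spin equation is $\partial_t\delta\bs=f'(\bv\cdot\nabla)\bh$, and
\begin{equation}
\delta\bs=-\frac{f'}{2}\left(\frac{\kappa Q}{2}-\frac{\tau j}{\eps C}\right)\bp\times(\delta\bB\times\bv)\;,
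\end{equation}
which is indeed even in $\bp$. In Eq.~(\ref{gapF}) the part of $\delta\bs$ proportional to $\kappa Q$ cancels the term
$\kappa\,\bp\times\bd f$. The rest gives
\begin{equation}
A\,\delta\bF=j\left(1-\frac{2}{3C}\int_pv^2f'\right)\delta\bB=\frac{jA}{C}\,\delta\bB\;,
\end{equation}
where we used Eq.~(\ref{rel}). To all orders in $G_t$ we obtain
\begin{equation}
\label{remanent}
\bF(t)=\frac{j_s}{g-\chi}\,\bB_0+\frac jC\left[\bB(t)-\bB_0\right].
\end{equation}
The moment does not follow its equilibrium value. After the field has decayed, a remanent moment
$[j_s/(g-\chi)-j/C]\,\bB_0$ is left, whatever the time profile of the decay. At weak coupling it is
$G_tm\bB_0\int_p|Q|f'/\eps^2$, which is nonzero and independent of the regulator at given $m$. In this limit the moment
reverses its sign during the decay if $j_s>0$. The reason is that the sea follows the field, while without collisions
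the quarks in the medium keep their initial spin alignment.

In the second problem there is no electromagnetic field at any time. We take
$\delta f_a=\zeta_a(\eps)\,p_1p_2\,(x_1-v_1t)^2$, which is the term of second order in the wave number of a freely
streaming shear-stress wave. It is odd in $p_2$ and does not change $m$. With
$W=\int_p\tau\kappa\zeta\,p_1^2p_2^2/\eps$, the sources in the gap equations are
\begin{equation}
\int_p\tau\kappa\,\bp\times\bd f=2Wt\,\be_3\;,\qquad \int_p\frac{\tau\,\mL\,\bd f}{\eps}=-2Wx_1\be_2\;.
\end{equation}
Equations~(\ref{gapK}) and (\ref{transport}) are solved by $\bK=-2Wx_1\be_2/C$ and
$\bs=-(2Wt/C)\,\tau f'v_1\,\bv\times\be_2$. Then $2\int_p\tau\mL\bs=2Wt\,(A/C-1)\,\be_3$, and Eq.~(\ref{gapF}) gives
\begin{equation}
\label{shear}
\bF(t)=-\frac{2W}{C}\,t\,\be_3\;.
\end{equation}
Both $\bF$ and $\bs$ vanish initially. The stress drives a current with a nonzero curl, and this curl, known from the
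dipole tensor of free fermions~\cite{weickgenannt}, acts as a source of the condensate. The coefficient $W$ is nonzero
if, for example, only the $u$ quarks are perturbed, with $\zeta_u>0$. Contrary to the conclusion of Ref.~\cite{mao}, an
inhomogeneous medium can thus generate a magnetic moment by itself.

Finally, the closure persists at higher orders. We expand $m$, $\hbar\bF$, and $\hbar\bK$ in powers of $\hbar$, and
denote the coefficients of $\hbar^N$ by $m_N$, $\bF_N$, and $\bK_N$. The corresponding term $H_N$ of the Hamiltonian
enters $R_N$ only as $-H_NU_0$. Therefore
\begin{equation}
h_N=U_0^\dagger H_NU_0+\dots\;,\qquad
\rho_N=U_0n_NU_0^\dagger+\frac{f}{4\eps}\left(H_N-\hat HH_N\hat H\right)+\dots\;,
\end{equation}
where the dots depend only on lower orders. The traces are those computed above, and they do not mix the scalar and
tensor channels. The gap equations at order $N$ thus determine $\bF_N$ and $\bK_N$ through the same matrices $\mA$ and
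$\mC$, and determine $m_N$ through the linearization of Eq.~(\ref{gapm}). The transport equation for $n_N$ is the
$\hbar^{N+1}$ term of Eq.~(\ref{neq}). It contains no field beyond order $N$, because $h_{N+1}$ commutes with $f$ and
$n_{N+1}$ commutes with $\eps$. Provided that $\mC$ is invertible and $m$ is a simple root of Eq.~(\ref{gapm}), four
real functions per species suffice at every order, and the other components of the Wigner function never become
independent. This statement concerns the formal power series, and we make no claim about its convergence.

In summary, we have closed the kinetic equations for the dynamical quark mass and magnetic moment in the mean-field
NJL model, at all orders in $\hbar$ and explicitly at first order. The quantum nature of the moment turns out to be a
question of stability. For distributions that decrease with energy, it is protected by the nonlinear bound
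(\ref{bound}) when $\chi<g$. A uniform medium is linearly unstable when $\chi>g$, and a sufficiently oblate one is
unstable at any coupling. In the stable regime the moment retains a memory of the initial magnetic field,
Eq.~(\ref{remanent}), and can be generated by shear stress alone, Eq.~(\ref{shear}). We have not treated the
saturation of the instability, the chirally restored phase, or the collisions that will eventually relax the
remanent moment.

\end{document}
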